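# A Short Proof That Maximum Flow Takes Strongly Polynomial Õ(mn) Work and Õ(m) Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karczmarz and Pilarski proved that maximum flow has a randomized strongly polynomial algorithm with $\tilde O(mn)$ work and $\tilde O(m_c)$ depth, where $m_c=O(m)$ counts the vertices and the capacitated arcs. We give a short proof using a different algorithm, a loop of four steps. Apart from textbook facts, the only result we use is the parallel solver for polynomially bounded integer capacities that their proof also uses. Everything outside that solver is deterministic.

## 1. Introduction

Let $G=(V,E)$ be a digraph with $n$ vertices, $m$ arcs, terminals $s$ and $t$, and capacities $u_e\in[0,\infty]$. Let $m_c$ be $n$ plus the number of arcs of positive finite capacity. We use the work–depth model with unit-cost arithmetic and comparisons. A *strongly polynomial* algorithm must also keep all numbers of polynomial length on rational input. The notation $\tilde O$ hides factors polylogarithmic in $n+m$.

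**Theorem 1** (Karczmarz and Pilarski [8]). *There is a Monte Carlo strongly polynomial maximum flow algorithm with $\tilde O(mn)$ work and $\tilde O(m_c)$ depth. Its output is correct with high probability.*

### Previous work

The best sequential strongly polynomial bound in terms of $m$ and $n$ is $O(mn)$ [9, 11]. Earlier parallel algorithms had $\tilde O(n^3)$ work and $\tilde O(n^2)$ depth [5, 12], or $\tilde O(m_cn^3)$ work and $\tilde O(m_c)$ depth [10].

To our knowledge, [8] contains the only proof of Theorem 1. It modifies the framework of Dadush, Orlin, Sidford and Végh [4] and relies on that paper's analysis of safe capacities and of gap, extension and shortcut arcs. To this it adds:

- a batching scheme that falls back on Orlin's strongly polynomial minimum-cost flow algorithm;
- an isolation lemma and a repair procedure that make flows acyclic and basic;
- a randomized four-part data structure for transitive closure;
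- procedures that remove flow from auxiliary arcs.

We use none of these, and no lemma of [4] or [8]. We keep only the following weakly polynomial solver.

**Theorem A** (van den Brand, Gholizadeh, Jiang and de Vos [2]). *In a network with $k$ vertices, $\ell$ arcs and integer capacities at most $M$, an integral maximum flow can be found with high probability in $(\ell+k^{3/2})\operatorname{polylog}(kM)$ work and $\sqrt k\,\operatorname{polylog}(kM)$ depth.*

The textbook facts we use are flow decomposition and max-flow min-cut [1], and parallel sorting, prefix sums, breadth-first search and Euler tours of trees [7, 14].

### What is new

We prove the following reduction from scratch.

**Theorem 2.** *There is a deterministic strongly polynomial algorithm that computes a maximum flow using $\tilde O(mn)$ work, $\tilde O(m_c)$ depth, and a sequence of calls to an integral maximum flow solver. Call $j$ has $k_j=O(n^2)$ vertices, $O(nk_j)$ arcs and integer capacities $n^{O(1)}$, and $\sum_j k_j=O(m_c)$.*

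*Proof of Theorem 1.* Answer each call by running $O(\log n)$ independent copies of the algorithm of Theorem A in parallel and keeping the best feasible integral flow. With high probability all calls are answered correctly. Call $j$ costs $\tilde O(nk_j+k_j^{3/2})=\tilde O(nk_j)$ work and $\tilde O(k_j)$ depth, and summing over $j$ gives the stated bounds. We abort any run that exceeds the bounds on work, depth or length of numbers; this happens only if the solver fails. ∎

Two ideas make the proof of Theorem 2 short.

1. **Commit only safe flow.** From each approximate solution we keep only a part that provably lies below an exact optimum. An optimum can then still be reached without undoing this part, so residual arcs of finite capacity never need to be recorded. One phase later, the committed amounts exceed all future flow, and their arcs can be made two-way. This merges strong components, and the merges pay for the phases.

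2. **Search an Euler tour.** We implement Italiano's incremental transitive closure [6] with polylogarithmic depth per inserted arc and $\tilde O(mn)$ total work (Lemma 8). Combining these two bounds is a bottleneck identified in [8, §4.1]. It makes their $\tilde O(n^{1/3})$-depth result for batches of arcs unnecessary here, and we do not reprove that result.

The other ideas are borrowed. Working without capacities and charging to merges follows Orlin [10]. Solving small instances on the transitive closure follows [11, 4]. Lemma 3 is a standard proximity argument in the tradition of Tardos [13]; see also [3]. Our one-phase delay plays the role of the gap arcs of [4].

## 2. Removing the capacities

Delete loops, arcs of capacity zero and isolated non-terminals. Merge parallel arcs; prefix sums split their flow again at the end. We may then assume $n=O(m)$ and $m\le n(n-1)$. A breadth-first search detects an $s$–$t$ path of infinite-capacity arcs, so we may also assume that the maximum flow value $\nu$ is finite.

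From now on, a *flow* in a digraph is any nonnegative vector $g$ on its arcs, and $\partial g(v)$ is inflow minus outflow at $v$. The *residual graph* of $g$ consists of all arcs, together with the reverses of the arcs on which $g>0$. For a vector $b$ on the nodes, put
$$b(S)=\sum_{v\in S}b(v),\qquad \|b\|=\sum_{v\ne s,t}|b(v)|.$$
A *completion* of $b$ is a flow $g$ with $\|b+\partial g\|=0$. Its *value* is $(b+\partial g)(t)$.

Define a digraph $H_0$ and a vector $b_0$ by a standard transformation. Start with $G$ and $b_0=0$, and keep the infinite-capacity arcs. Replace each finite-capacity arc $e=(v,w)$ by an *arc node* $e$ and two arcs $(v,e)$ and $(w,e)$. Set $b_0(e)=-u_e$ and add $u_e$ to $b_0(w)$.

Let $W$ be the node set and $N=|W|\le\min(m_c,n^2)$. Note that $b_0(W)=0$. The substitution
$$x(v,e)=f_e,\qquad x(w,e)=u_e-f_e$$
is a value-preserving bijection between feasible $s$–$t$ flows $f$ in $G$ and completions $x$ of $b_0$ in $H_0$. So we need a completion of value $\nu$.

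For the analysis only, fix such a completion $x^*$. Let $T$ be the set of nodes that can reach $t$ in its residual graph. By optimality $s\notin T$, and $x^*$ vanishes on the arcs leaving $T$. Hence
$$t\in T,\qquad s\notin T,\qquad \text{no arc of }H_0\text{ enters }T,\qquad b_0(T)=\nu. \tag{1}$$

## 3. Approximate completions

In this section $H$ is a digraph on $W$ with no $s$–$t$ path, and $b$ is a vector with $b(W)=0$ that has a completion in $H$. Let $H^*$ be the transitive closure of $H$, without loops. Since arcs of $H^*$ can be replaced by paths of $H$, completions in $H$ and in $H^*$ attain the same values.

**Lemma 3.** *Let $y$ be a flow in $H^*$ with $\|b+\partial y\|\le\theta$ whose residual graph has no $s$–$t$ path. For every completion $g$ of $b$, there is a completion $g'$ in $H^*$ of at least the same value with $g'\ge y-\theta$ on every arc.*

*Proof.* View $g-y$ as a flow in the residual graph of $y$, with negative entries carried by reverse arcs. Decompose it into simple cycles and simple paths, each path going from a node with $\partial(g-y)<0$ to a node with $\partial(g-y)>0$. Discard the cycles and the paths from $t$ to $s$. Let $g'$ be $y$ plus the remaining paths.

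On each arc $g'$ lies between $y$ and $g$, so $g'\ge0$. Discarding does not change the net inflow at a non-terminal and does not lower it at $t$. So $g'$ is a completion of at least the same value.

No path goes from $s$ to $t$, so every remaining path has a non-terminal end. Their total weight is therefore at most $\|\partial(g-y)\|=\|b+\partial y\|\le\theta$. ∎

Such a flow $y$ can be computed using only the nodes of large imbalance.

**Lemma 4.** *Let $B=\|b\|>0$, let $\Delta=B/Q$ for a positive integer $Q$, and let*
$$X=\{s,t\}\cup\{v:|b(v)|\ge\Delta\}.$$
*Two solver calls give a flow $y$ in the induced subgraph $H^*[X]$, in multiples of $\Delta$, such that:*

- *(a) $\|b+\partial y\|\le2N\Delta$;*
- *(b) the residual graph of $y$ in $H^*$ has no $s$–$t$ path;*
- *(c) the entries of $y$ sum to at most $N^4B$.*

*Each call has $O(|X|)$ vertices, $O(|X|+|E(H^*[X])|)$ arcs, and integer capacities at most $N^2Q$.*

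*Proof.* All capacities below are multiples of $\Delta$ and are passed to the solver in units of $\Delta$.

*First call.* Identify $s$ and $t$ into one node $r$ with $b(r)=b(s)+b(t)$. Regard positive entries of $b$ as supplies and negative entries as demands. Since $b(W)=0$, the total supply $\sigma$ equals the total demand, $\sigma\le B$, and a completion ships all the supply to the demands.

Round every supply and demand toward zero to a multiple of $\Delta$. Those outside $X$ become zero. Give each arc of $H^*[X]$ capacity $B$, and let $y$ be a maximum flow from the rounded supplies to the rounded demands.

To bound its value, decompose a completion into simple paths from supplies to demands, dropping cycles. Lower the path weights until they respect the rounded amounts. This loses at most $\Delta$ per node. Each surviving path has both ends in $X$, so it can be replaced by one arc of $H^*[X]$, or by two if it passes through $r$. No arc then carries more than $\sigma\le B$.

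Thus $y$ ships at least $\sigma-N\Delta$. At most $N\Delta$ of the original supply and $N\Delta$ of the original demand remain, which gives (a).

*Second call.* Separate $s$ and $t$ again. Augment $y$ by a maximum $s$–$t$ flow in its residual graph on $X$. Here the arcs of $H^*[X]$ have infinite capacity, and the reverse of an arc $a$ has capacity $y(a)\le B$.

As $H$ has no $s$–$t$ path, some $s$–$t$ cut consists only of reverse arcs, and so has capacity below $N^2B$. We may therefore replace the infinite capacities by $N^2B$. The augmentation preserves (a). It leaves at most $(N^2+1)B$ on each of at most $N(N-1)$ arcs, which gives (c).

Now there is no residual $s$–$t$ path inside $X$. This implies (b): reverse arcs have both ends in $X$, so every maximal run of forward arcs on a residual $s$–$t$ path could be replaced by one arc of $H^*[X]$. ∎

## 4. The algorithm

The algorithm maintains:

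- a vector $x$ on the arcs of $H_0$, initially zero;
- the imbalance $b=b_0+\partial x$;
- a digraph $H$, initially $H_0$, to which reverses of arcs of $H_0$ are added.

To *send* an amount $\alpha$ along a simple path of $H$, add $\alpha$ to $x(a)$ for each arc $a$ of $H_0$ on the path, and subtract $\alpha$ from $x(a)$ whenever the path uses the added reverse of $a$. This moves $\alpha$ units of $b$ from the first node to the last.

A *component* is a strongly connected component of the current $H$. Order $W$ with $s,t$ first, then the rest of $V$, then the arc nodes. The *root* of a component is its first node.

Put $K=5N^2$ and $U_0=\emptyset$. For $i=1,2,\dots$, run the following phase.

> 1. **Gather.** For each non-root $v$ with $b(v)\ne0$, make $b(v)$ zero by sending $|b(v)|$ to or from its root. Then put $B_i=\|b\|$. If $B_i=0$, return $x$.
>
> 2. **Solve.** Put $\theta_i=B_i/K^4$ and $\Delta_i=B_i/K^5$. Apply Lemma 4 with $\Delta=\Delta_i$ to obtain a set $X_i$ and a flow $y$.
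>
> 3. **Commit.** For each arc $(p,q)$ of $H^*$ with $y(p,q)\ge2\theta_i$, send $y(p,q)-\theta_i$ along a $p$–$q$ path of $H$. Let $U_i$ be the set of arcs on these paths.
>
> 4. **Reverse.** While some arc $(v,w)\in U_{i-1}$ joins two different components, add $(w,v)$ to $H$.

Step 4 uses the arcs of the *previous* phase. An added arc lies inside a component, so only arcs of $H_0$ are ever reversed.

**Lemma 5** (optimality is preserved). *After every step, no arc of $H$ enters $T$, $b(T)=\nu$, and $b$ has a completion of value $\nu$ in $H$. After step 3 of phase $i$ we have $\|b\|\le B_i/K^3$, and hence $B_{i+1}\le B_i/K^3$.*

*Proof.* The three invariants hold initially, by (1) and the existence of $x^*$. While they hold, $H$ has no $s$–$t$ path, so Lemma 4 applies and both terminals are roots. Also, every component lies inside or outside $T$.

Step 1 moves imbalance within components. It therefore preserves $b(T)$, and its effect on $b$ can be undone by a flow in $H$, so a completion of value $\nu$ still exists. It does not increase $\|b\|$, by the triangle inequality.

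In step 3, let $z$ be the flow in $H^*$ that equals $y-\theta_i$ where $y\ge2\theta_i$ and is zero elsewhere. The new imbalance is $b'=b+\partial z$. Since $2N\Delta_i\le\theta_i$, Lemmas 3 and 4 give a completion $g'\ge z$ of $b$, of some value $\nu'\ge\nu$. Then $g'-z$ is a completion of $b'$ of value $\nu'$. As no arc enters $T$,
$$\nu\le\nu'\le b'(T)\le b(T)=\nu.$$
Equality holds throughout, so the invariants survive. The last inequality would be strict if a committed path left $T$. So no arc of any $U_i$ leaves $T$, and step 4 never adds an arc entering $T$.

Finally, $0\le y-z\le2\theta_i$ on each of fewer than $N^2$ arcs. Hence
$$\|b'\|\le\theta_i+4N^2\theta_i\le K\theta_i=B_i/K^3.\qquad∎$$

**Lemma 6** (the instances are small in total). *At most $6N$ phases reach step 2, and $\sum_i|X_i|\le18N$.*

*Proof.* After step 1 only roots have nonzero imbalance, so $X_i$ consists of roots. Call a component $C$ *active* in phase $i$ if its root is in $X_i\setminus\{s,t\}$. Then $C$ contains no terminal, and $|b(C)|\ge\Delta_i$ after step 1. Every phase that reaches step 2 has an active component, because $B_i/N\ge\Delta_i$.

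Suppose $C$ is active in phase $i$ and is still a component when phase $i+3$ begins. After step 1 of phase $i+2$,
$$|b(C)|\le B_{i+2}\le B_i/K^6<\Delta_i,$$
so $b(C)$ has changed. Gathering does not change $b(C)$. Therefore $U_i\cup U_{i+1}$ contains an arc with exactly one end in $C$. By the end of phase $i+2$, both ends of that arc are in one component, a contradiction.

So each set is active in at most three phases. Components only merge, so fewer than $2N$ sets ever occur as components. Hence $\sum_i(|X_i|-2)\le6N$, and each term is at least 1. ∎

**Lemma 7** (feasibility). *The returned vector $x$ is a completion of $b_0$ in $H_0$ of value $\nu$.*

*Proof.* At termination $\|b\|=0$, so $b(t)=b(T)=\nu$. It remains to show that $x\ge0$.

An entry $x(a)$ can decrease only after $a$ is reversed. Suppose this happens at the end of phase $i+1$. Then $a\in U_i$, so $x(a)\ge\theta_i$ at that moment.

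By Lemmas 5 and 4(c), the total amount sent in steps 1 and 3 of a phase $j\ge2$ is at most
$$\frac{B_{j-1}}{K^3}+N^4B_j\le\frac{(1+N^4)B_{j-1}}{K^3}\le\frac{B_{j-1}}{2K}.$$
Summed over $j\ge i+2$, this is at most $B_{i+1}/K\le\theta_i$. All paths are simple, so $x(a)$ stays nonnegative. ∎

## 5. Incremental transitive closure

**Lemma 8.** *Let $D$ be a digraph on $n$ vertices that receives further arcs one at a time and ends with $\mu$ arcs. One can deterministically maintain, for every vertex $p$, an out-tree $R_p$ in $D$ spanning the vertices reachable from $p$. The trees are stored as an $n\times n$ table of parent arcs. Initialization has depth $\tilde O(n)$, each insertion has depth $\tilde O(1)$, and the total work is $\tilde O(n(n+\mu))$.*

*Proof.* Initialize by breadth-first search from all vertices in parallel.

Suppose $(v,w)$ is inserted. Only trees $R_p$ that contain $v$ but not $w$ need to change; in particular $R_w$ does not. For such a $p$, call a vertex *new* if it is in $R_w$ but not in $R_p$. These are exactly the vertices that $R_p$ must gain.

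If a vertex of $R_w$ is in $R_p$, then so are all its descendants in $R_w$. Thus every ancestor of a new vertex is new. It therefore suffices to hang $w$ from $v$ and give every other new vertex its parent arc from $R_w$. This is Italiano's update rule [6]. We must find the new vertices without walking down $R_w$, which may be deep.

Compute the Euler tour of $R_w$, a walk in which a vertex with $c$ children occurs $c+1$ times. Build a balanced binary tree of intervals over the tour, and label each interval with its vertex of least depth in $R_w$. This is done once per insertion. Together with finding the affected vertices $p$, it takes $\tilde O(n)$ work and $\tilde O(1)$ depth.

An interval is a walk in $R_w$, so its label is an ancestor of every other vertex in it. Consequently, **an interval contains a new vertex if and only if its label is new.** This is tested by one table lookup.

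For all affected $p$ in parallel, descend the binary tree level by level, keeping only the intervals that contain a new vertex. Then update the table. The depth is $\tilde O(1)$, and the work is $\tilde O(1)$ per occurrence of a new vertex in the tour.

A vertex $q$ is new for a given $p$ at most once over all insertions. It then occurs at most $1+d(q)$ times, where $d(q)$ is its final out-degree in $D$. Summing over all $p$ and $q$ gives $\tilde O(n(n+\mu))$ work. ∎

## 6. Work, depth and length of numbers

Lemmas 6 and 7 show that the algorithm terminates and is correct. We now bound its cost. A *round* means $\tilde O(n)$ work and $\tilde O(1)$ depth. We can afford $O(N)$ rounds. Write $k=|X_i|$ for the current phase. By Lemma 6, we can also afford $\tilde O(nk)$ work and $\tilde O(k)$ depth for each phase.

**Reachability.** Apply Lemma 8 to the following digraph $D$ on $V$. It has the arcs of $H$ inside $V$, and an arc $(v,w)$ for each path $v\to e\to w$ through an arc node with $v\ne w$.

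An arc node has only two neighbours, both in $V$. So each insertion into $H$ inserts one arc into $D$, and a reachability query in $H$ takes $O(1)$ lookups. Each insertion merges components, so there are fewer than $N$ insertions. The total cost is $\tilde O(mn)$ work and $\tilde O(N)$ depth.

**Sending.** An arc node $e$ that is a root has no outgoing arc, since such an arc would put $e$ in the component of a vertex of $V$. This has two consequences.

- Every arc of $H^*[X_i]$ has its tail in $V$, so $H^*[X_i]$ has at most $nk$ arcs.
- Since $b$ has a completion, $b(e)\le0$ while $e$ is a root, and hence also when $e$ is gathered.

Thus we only ever send from vertices $p\in V$. To send from $p$ to $\ell$ targets at once, expand each arc of $R_p$ into the one or two arcs of $H$ that it represents. Any missing target is an arc node with a neighbour in $R_p$; attach it as a leaf. This gives an out-tree in $H$ with $O(n+\ell)$ nodes. The amount crossing each tree arc is a subtree sum. Prefix sums on the Euler tour compute all these amounts in $\tilde O(n+\ell)$ work and $\tilde O(1)$ depth.

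**Step 1.** The initial roots are found in $n$ rounds. After $(w,v)$ is added, one round lists the vertices of $V$ in the component of $v$ and updates their roots. The only arc node that can cease to be a root at that moment is $w$.

A node is gathered at most once, because it never becomes a root again and its imbalance then stays zero. Each gathering takes one round, so step 1 takes $O(N)$ rounds in total.

**Step 2.** Keep the non-terminals in a balanced search tree keyed by $|b(v)|$, along with the sum of the keys. Only gathered nodes, their roots and the nodes of $X_i$ change keys, so there are $O(N)$ updates in total. The tree gives $B_i$ and $X_i$ in $\tilde O(k)$ sequential time.

Each rounding in Lemma 4 is a binary search over $\{0,\dots,K^5\}$. Building the two networks takes $\tilde O(nk)$ work and $\tilde O(1)$ depth. They have $O(k)$ vertices, $O(nk)$ arcs and capacities at most $N^2K^5=n^{O(1)}$, as Theorem 2 requires.

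**Step 3.** There are at most $\min(n,k)$ sources, each with at most $k$ targets. Handling the sources one after another takes $\tilde O(nk)$ work and $\tilde O(k)$ depth. It also lists $U_i$, which has $O(nk)$ arcs.

**Step 4.** Split $U_{i-1}$ into $O(|X_{i-1}|)$ blocks of at most $n$ arcs, and treat the blocks in turn. In one round, test whether some arc of the current block joins different components. If so, reverse one such arc and test again. Otherwise, move to the next block. Every round either finishes a block or makes an insertion, so there are $O(N)$ rounds in total.

Outside the solver, the total is therefore $\tilde O(mn+nN)=\tilde O(mn)$ work and $\tilde O(N)=\tilde O(m_c)$ depth.

**Length of numbers.** Suppose the finite capacities are rational with common denominator $d$. In phase $i$, both $\theta_i$ and the entries of $y$ are multiples of $\Delta_i=B_i/K^5$. By induction, all amounts up to the end of phase $i$ are integer multiples of $1/(dK^{5i})$. By Lemmas 4(c) and 5, their magnitudes are at most $N^{O(1)}$ times the sum of the finite capacities. There are $O(N)$ phases, so all numbers have polynomial length.

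This proves Theorem 2, and with it Theorem 1. ∎
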